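\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{conj}[dfn]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title[Segal's conjecture in central charge at most two]{Segal's conjecture for Landau--Ginzburg models of central charge at most two}
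\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that K-equivalent Calabi--Yau Landau--Ginzburg (LG) B-models have equivalent derived factorization categories if their critical loci are proper and connected and their central charge is at most two. The underlying varieties may have any dimension, the K-equivalence is arbitrary, and the critical loci may be singular. This settles a conjecture of Segal and Hirano for these models.

The proof rests on two structure theorems. In every central charge $c$, the critical locus contains a Calabi--Yau variety of dimension $c$ with rational singularities. For $c\le 2$, the derived factorization category is the derived category of its minimal resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
An \emph{LG B-model} $(X,W)$ is a smooth quasi-projective variety $X$ with a $\Gm$-action and a regular function $W$ such that $W(\lambda x)=\lambda W(x)$. It is a gauged LG model with gauge group $\Gm$, and its category of B-branes is the derived factorization category
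$$\D(X,W):={\rm Dcoh}_{\Gm}(X,W).$$
The model is \emph{Calabi--Yau} if $X$ has a nowhere vanishing top form $\Omega$ with $\lambda^*\Omega=\lambda^r\Omega$ for some integer $r$. Its \emph{central charge} is then
$$c:=\dim X-2r.$$
We call the model \emph{compact} if the critical locus of $W$ is nonempty and proper, and \emph{connected} if that locus is connected. For a compact Calabi--Yau model, the Serre functor of $\D(X,W)$ is $[c]$.

Segal conjectured that the category of B-branes is a birational invariant of Calabi--Yau models \cite[Conjecture 2.15]{Se1}. The birational map has to be proper (see Example \ref{nonproper}). In Hirano's formulation \cite[Conjecture 1.3]{Hi}, the statement is the following.

\begin{conj}\label{conj}
K-equivalent Calabi--Yau LG B-models have equivalent derived factorization categories.
\end{conj}

The general approaches to this conjecture begin with a derived equivalence of the underlying varieties. Segal \cite{Se1} and Ballard, Favero and Katzarkov \cite{BFK2} treat GIT wall crossings; see also \cite{HL}. Baranovsky and Pecharich \cite{BP} and Hirano \cite{Hi} show that a Fourier--Mukai equivalence compatible with the potentials passes to factorizations. With Bridgeland's theorem \cite{Br}, this covers flops of threefolds. In higher dimension the required equivalence is known for special maps, such as simple K-equivalences in dimension at most fifteen \cite{RZ}, but it is not known for general flops of fourfolds.

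In this paper we bound the central charge instead of the dimension. We use no derived equivalence of the underlying varieties and no factorization of the birational map.

\subsection{Main results}

\begin{thm}[Theorem \ref{main}]\label{A}
Let $(X_1,W_1)$ and $(X_2,W_2)$ be K-equivalent compact connected Calabi--Yau LG B-models of central charge at most two. Then
$$\D(X_1,W_1)\cong\D(X_2,W_2).$$
\end{thm}

The two critical loci need not be birational. Some flops of dimension $8$ and $10$ exchange non-isomorphic K3 surfaces of degree $12$; see \cite{IMOU,KR}. Moreover, a K-equivalence can turn a smooth critical locus into a reducible one on which $\Gm$ acts nontrivially (Example \ref{exo}). These are the \emph{exoflops} of Aspinwall \cite{As}. Most of our work goes into describing such models.

\begin{thm}[Theorems \ref{exponent} and \ref{core}]\label{B}
Let $(X,W)$ be a compact Calabi--Yau LG B-model of arbitrary central charge $c$, with $W\neq0$.
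\begin{itemize}
\item[(1)] The minimal exponent of $W$ is $r$.
\item[(2)] The critical locus meets some component of $X^{\Gm}$ in a projective local complete intersection $Z$ of pure dimension $c$, with rational singularities and trivial canonical bundle.
\end{itemize}
\end{thm}

We call the scheme $Z$ constructed in Section 3 the \emph{core} of the model.

\begin{thm}[Theorem \ref{classification}]\label{C}
Let $(X,W)$ be a compact connected Calabi--Yau LG B-model with $c\le2$, and let $S$ be the minimal resolution of its core. Then $\D(X,W)\cong\Db(S)$. Thus $\D(X,W)$ is the derived category of a point, an elliptic curve, a K3 surface or an abelian surface.
\end{thm}

The same proof works for $c=3$ when the core has a small projective resolution. Favero and Kelly \cite{FK} obtain categorical resolutions by partially compactifying LG models. Theorem \ref{C} says that in low central charge the resulting category is the geometric one. In dimension four, strongly crepant categorical resolutions need not be unique \cite{HS}.

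We do not prove Conjecture \ref{conj} in full. For $W=0$ it contains the conjecture that birational Calabi--Yau manifolds are derived equivalent \cite{Ka}. For $c\ge3$ our comparison gives only an isometry of transcendental lattices (Proposition \ref{periods}). We also need connectedness, and we need $X$ to be a variety. Theorem \ref{C} is false for orbifolds.

\subsection{Sketch of the proof of Theorem \ref{A}}
There are three steps.

\textbf{1st step:} The form $\Omega$ generates the lowest Hodge piece of a summand of the vanishing cycles of $W$. Since the critical locus is proper, this section survives in cohomology. The Euler identity then determines the largest root of the reduced Bernstein--Sato polynomial of $W$, and shows that it is simple. Applied at the bottom of the $\Gm$-flow on the critical locus, this gives Theorem \ref{B}. The lowest Hodge piece is also the main tool in the work of Schnell and Yang \cite{SY} on minimal exponents.

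\textbf{2nd step:} We extend sheaves on the core over the rest of the critical locus, one attracting cell at a time. The extension is fixed by a grade restriction rule modelled on \cite{Se1,HL,BFK2}. Our rule bounds cohomological degrees rather than weights, as for perverse coherent sheaves \cite{AB}. Serre duality then shows that a tilting bundle on $S$ gives objects with the correct morphisms. This is a variant of the depth argument of \cite{VdB,IW}, and it proves Theorem \ref{C}.

\textbf{3rd step:} The graph of a K-equivalence gives a functor $\Db(S_1)\to\Db(S_2)$. It need not be an equivalence, but it and its adjoint both preserve the Hochschild class of $\Omega$. Hence it induces an isometry of transcendental lattices, and the derived Torelli theorem applies. Kapustka and Rampazzo \cite{KR} use the Torelli theorem in this way for K3 surfaces coming from roofs of projective bundles.

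\subsection{Plan of the paper}
Section 2 collects facts about factorizations and attracting cells. Section 3 constructs the core, and Section 4 develops the grade restriction rule. Section 5 proves Theorems \ref{C} and \ref{A} and gives applications.

\subsection{Notation and convention}
We work over $\mathbb{C}$ and write $\Db(S)$ for $\Db({\rm coh}\,S)$. Categories carry their standard dg enhancements, and all our functors lift to them. A function $f$ has \emph{weight} $w$ if $f(\lambda x)=\lambda^wf(x)$. (Segal's R-charge is twice the weight.) For a model $(X,W)$ we put $n:=\dim X$ and denote the critical locus by $C$. It lies in $W^{-1}(0)$ by the Euler identity.

If $W=0$ and the model is compact Calabi--Yau, then $X$ is projective and not uniruled. So the action is trivial, $c=n$, and we take $X$ as its own core. Theorems \ref{A} and \ref{C} are clear in this case, and from now on \emph{we assume $W\ne0$}.

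\section{Landau--Ginzburg B-models}

\subsection{Derived factorization categories}
We use the following standard facts; see \cite{BFK1,EP,Hi,LP,Sh}.

Every object of $\D(X,W)$ is represented by a factorization with locally free components. For two such objects, $\cHom(A,B)$ is a complex of sheaves for the topology of invariant open subsets, and its hypercohomology is $\Hom^*(A,B)$. A function of weight $w$ acts on it with degree $2w$. Locally, the partial derivatives of $W$ act on every factorization by null-homotopic maps, so $\cHom(A,B)$ is acyclic outside $C$.

For a locally closed invariant subset $K\subset X$, we write $\R\Hom_K(A,B)$ and $\Hom^j_K(A,B)$ for the hypercohomology of $\cHom(A,B)$ with supports in $K$. It depends only on $K\cap C$. If $K$ is open in $C$, it computes morphisms on the open set $X\setminus(C\setminus K)$.

An equivariant coherent sheaf killed by $W$ is a factorization with zero differentials. Objects on an invariant open subset extend to $X$. Derived inverse images and proper direct images satisfy the projection formula and Grothendieck duality.

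If $F$ is a component of $X^{\Gm}$, then $W|_F=0$ and $\D(F,0)\cong\Db(F)$. Under this equivalence a sheaf of weight $w$ is placed in degree $2w$. We write $A|_F\in\Db(F)$ for the derived restriction of $A$.

If $C$ is proper, then $\bigoplus_j\Hom^j(A,B)$ is finite dimensional and $(-)\otimes\omega_X[n]$ is a Serre functor \cite{FK}. For a Calabi--Yau model this reads
\begin{equation}\label{serre}
\Hom^j(A,B)^\vee\cong\Hom^{c-j}(B,A).
\end{equation}

\begin{lem}\label{indec}
If $C$ is proper and connected, then $\D(X,W)$ has no nontrivial orthogonal decomposition.
\end{lem}

\begin{proof}
Define the support of an object as the locus where it is not locally contractible. This is a closed invariant subset of $C$, and it is empty only for the zero object. A fixed point $x\in C$ lies in the support of $A$ if and only if $\Hom^*(A,\cO_x)\neq0$.

The Koszul factorization shows that $\Hom^*(\cO_x,\cO_x)$ is the Clifford algebra of the Hessian of $W$ at $x$ (cf.\ \cite{Dy}). The Hessian pairs weight $w$ with weight $1-w$, so it has even rank. The Clifford algebra is therefore a matrix algebra modulo a nilpotent ideal. In particular it is not a product of two nonzero rings.

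Suppose that $\D(X,W)=\mathcal A'\oplus\mathcal A''$. By the above, $\cO_x$ lies in one summand for each fixed point $x\in C$. Hence the supports of an object of $\mathcal A'$ and an object of $\mathcal A''$ have no common fixed point. Being proper and invariant, they are disjoint.

The object $\cO_{C_{\rm red}}$ has support $C$, because $W$ lies in the square of the ideal of $C_{\rm red}$ at a general point of each component. Since $C$ is connected, one of the two summands of this object has support $C$. The other category is then zero.
\end{proof}

\subsection{Attracting cells}\label{cells}
Let $F$ be a component of $X^{\Gm}$. Let $X^+$ (resp.\ $X^-$) be the set of points $x$ such that $\lambda x$ has a limit in $F$ as $\lambda\to0$ (resp.\ $\lambda\to\infty$). By \cite{BB}, these are smooth locally closed subvarieties meeting transversally in $F$, and the limit map $\pi:X^+\to F$ is a bundle of affine spaces. Write
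$$\pi_*\cO_{X^+}=\bigoplus_{w\ge0}\mathcal S_w,\qquad \mathcal S_0=\cO_F,$$
for the weight decomposition. The function $W$ vanishes on $X^-$. Its restriction to $X^+$ is a section $s$ of the vector bundle $\mathcal S_1$. The components of $s$ are the restrictions to $F$ of the partial derivatives of $W$ with respect to the coordinates of weight one. The other partial derivatives vanish on $F$, so the zero scheme of $s$ is $C\cap F$.

Assume now that $C$ is proper and nonempty. Embed $X$ equivariantly in a projective space $\mathbb P(\bigoplus_\mu V_\mu)$, where $\lambda$ acts on $V_\mu$ by $\lambda^\mu$. Each component of $X^{\Gm}$ lies in one $\mathbb P(V_\mu)$. Let $F_1,\dots,F_m$ be the components that meet $C$, listed so that $\mu$ is non-decreasing, and put
$$C_i:=C\cap X_i^+,\qquad C_{>i}:=\bigcup_{j>i}C_j .$$
Then $C=\bigsqcup_i C_i$. The boundary $\partial X_i^+:=\overline{X_i^+}\setminus X_i^+$ meets $C$ inside $C_{>i}$, and each $C_{>i}$ is closed. Hence
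$$X^{(i)}:=X\setminus(C_{>i}\cup\partial X_i^+)$$
is an invariant open set which contains $X_i^+$ as a closed subset and meets $C$ in $C_1\cup\dots\cup C_i$.

Along a nontrivial orbit in $C$, the value of $\mu$ at $\lambda=0$ is smaller than its value at $\lambda=\infty$. Therefore, as sets,
\begin{equation}\label{source}
C\cap X_1^-=C\cap F_1 .
\end{equation}

\section{The core of a compact Calabi--Yau model}

In this section $(X,W)$ is a compact Calabi--Yau LG B-model.

\subsection{The minimal exponent}
Let $b_W(s)$ be the Bernstein--Sato polynomial of $W$, and set $\widetilde b_W(s):=b_W(s)/(s+1)$. The \emph{minimal exponent} $\alpha$ is the negative of the largest root of $\widetilde b_W$. It is the minimum of the local minimal exponents $\alpha_x$ over $x\in C$.

We recall what we need from Saito's theory. Consider the $\mathcal D_X$-module
$$\widetilde{\mathcal B}=\cO_X[\partial_t,\partial_t^{-1}]\delta,\qquad t\delta=W\delta,\qquad \xi\delta=-\xi(W)\partial_t\delta$$
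for vector fields $\xi$. It carries the filtration $F_p=\bigoplus_{j\le p}\cO_X\partial_t^j\delta$ and the microlocal $V$-filtration, which satisfies $\partial_t^{-1}V^\beta=V^{\beta+1}$. Put $M:=\Gr_V^\alpha\widetilde{\mathcal B}$. The operator $N:=\partial_tt-\alpha$ is nilpotent on $M$. Let $L_\bullet$ be its monodromy filtration, centred at $0$.

\begin{itemize}
\item[(S1)] We have $\delta\in V^\alpha$, and its class $\bar\delta\in M$ is nonzero. The multiplicity of $-\alpha$ as a root of $\widetilde b_W$ is the least $k$ with $N^k\bar\delta=0$ \cite{Sa3}.
\item[(S2)] Up to a shift of $F$, the pair $(M,F)$ is a direct summand of the filtered $\mathcal D_X$-module underlying the mixed Hodge module of vanishing cycles of $W$. It is supported on $C$, the weight filtration is a shift of $L$, and $N^k:F_p\Gr^L_kM\to F_{p+k}\Gr^L_{-k}M$ is an isomorphism for $k\geq0$ \cite{Sa1,Sa3}.
\item[(S3)] The filtered complexes $\R\Gamma(X,\DR L_kM)$ are strict, and so are the maps between their cohomology groups. The filtration induced by $L$ on $\bH^j(X,\DR M)$ is the monodromy filtration of $N$ \cite[5.3]{Sa1}, \cite[2.14]{Sa2}.
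\end{itemize}

Properness of $C$ enters in (S3). Saito's direct image theorem applies to a projective morphism $\overline X\to\mathbb A^1$ extending $W$, with $\overline X$ smooth. The set $C$ is open and closed in its critical locus, so it contributes a direct summand.

\begin{thm}\label{exponent}
We have $\alpha=r$, and $-r$ is a simple root of $\widetilde b_W$. In particular $r\geq1$.
\end{thm}

\begin{proof}
Since $F_{-1}\widetilde{\mathcal B}\subset V^{\alpha+1}$, we have $F_{-1}M=0$. Place the de Rham complex in degrees $-n,\dots,0$. The lowest step of its Hodge filtration is the sheaf $\omega_X\otimes F_0M$, in degree $0$. By strictness,
\begin{equation}\label{inj}
H^0(X,\omega_X\otimes F_0M)\longrightarrow\bH^0(X,\DR M)
\end{equation}
is injective. So the class $\sigma$ of $\Omega\otimes\bar\delta$ is nonzero.

Let $\theta$ be the vector field generating the action. Then $\theta\delta=-\partial_tt\delta$ and $d(\iota_\theta\Omega)=r\Omega$, so in $\DR M$ we have
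$$\nabla(\iota_\theta\Omega\otimes\bar\delta)=\Omega\otimes(r-\partial_tt)\bar\delta .$$
Thus $N\sigma=(r-\alpha)\sigma$. As $N$ is nilpotent, $\alpha=r$ and $N\sigma=0$.

The kernel of a nilpotent operator lies in step $0$ of its monodromy filtration. By (S3), the class $\sigma$ therefore comes from $H^0(X,\omega_X\otimes F_0L_0M)$. The injectivity of \eqref{inj} gives $\bar\delta\in L_0M$, and hence $N\bar\delta\in F_1L_{-2}M$. For $k\ge2$, (S2) gives
$$F_1\Gr^L_{-k}M\cong F_{1-k}\Gr^L_kM=0.$$
So $N\bar\delta=0$, and the root is simple by (S1).
\end{proof}

\subsection{The core}

\begin{dfn}
In the notation of Section \ref{cells}, the \textbf{core} of $(X,W)$ is the scheme $Z:=C\cap F_1$.
\end{dfn}

\begin{thm}\label{core}
The core $Z$ is a reduced projective local complete intersection of pure dimension $c$. It has rational singularities, and $\omega_Z\cong\cO_Z$. The fibres of $X_1^+\to F_1$ have dimension $r$. Near a smooth point of $Z$, the schemes $C$ and $Z$ coincide.
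\end{thm}

\begin{proof}
Fix $z\in Z$, and linearize the action analytically near $z$. Denote the coordinates as follows:
\begin{itemize}
\item $u$, of weight $0$;
\item $p_1,\dots,p_a$, of weight $1$;
\item $x_1,\dots,x_b$, of weights $e_k+1$ with $e_k\geq1$;
\item $y_1,\dots,y_d$, of weights $-v_l$ with $v_l\geq1$.
\end{itemize}
Since $\Omega(z)\neq0$, the sum of the weights is $r$. That is,
\begin{equation}\label{weights}
r=a+b+\sum_k e_k-\sum_l v_l .
\end{equation}

The function $W$ vanishes on $X_1^-$, which is smooth of codimension $a+b$. So near $z$ we can write $W=\sum_{i=1}^{a+b}f_ig_i$, where the $f_i$ are local equations of $X_1^-$ and $g_i(z)=0$. Thus $W$ is the restriction of the function $\sum f_iw_i$ on $X\times\mathbb A^{a+b}$ to the graph $w=g$. That function is a quadratic form of rank $2(a+b)$ in local coordinates, so its minimal exponent is $a+b$. The minimal exponent does not increase under restriction to a smooth subvariety \cite[Theorem E]{MP}. With Theorem \ref{exponent} we obtain
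\begin{equation}\label{upper}
r\le\alpha_z\le a+b .
\end{equation}

Now restrict $dW$ to the subspace $u=p=x=0$. For weight reasons, and because $dW(z)=0$, its only components that can be nonzero are the $h_k:=\partial W/\partial x_k$. These are polynomials in $y$ of weights $-e_k$. By \eqref{source}, their only common zero is $y=0$. So $h$ is a finite map, and its Jacobian matrix has a nonzero $d\times d$ minor. If the rows of this minor are indexed by $J$, it is a polynomial in $y$ of weight $\sum_l v_l-\sum_{k\in J}e_k$. This weight cannot be positive, so
$$\sum_ke_k\ \ge\ \sum_{k\in J}e_k\ \ge\ \sum_lv_l .$$
By \eqref{weights} and \eqref{upper}, all these inequalities are equalities. Hence
$$\alpha_z=r=a+b,\qquad b=d,$$
and the matrix $\partial^2W/\partial x\,\partial y$ is invertible at $z$.

The equations $\partial W/\partial x=\partial W/\partial y=0$ can therefore be solved for $x$ and $y$ as functions of $(u,p)$. The solution is homogeneous, and the $y_l$ have negative weights, so it has $y=0$. On $\{y=0\}$ we have $W=\sum p_is_i(u)$, where the $s_i$ are the components of the section defining $Z$. By the Morse lemma with parameters, the germ of $W$ at $z$ is analytically isomorphic to
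\begin{equation}\label{normal}
\sum_{i=1}^a p_is_i(u)+\sum_{k=1}^b x_ky_k .
\end{equation}

Let $\mathfrak a=(s_1,\dots,s_a,y_1,\dots,y_b)$ be the ideal of $Z$ in $F_1\times\mathbb A^b$. It has $r$ generators. By \cite[Theorem 1.1]{Mu}, the Bernstein--Sato polynomial of $\mathfrak a$ equals the reduced Bernstein--Sato polynomial of \eqref{normal}. So near $z$ its largest root is $-r$, and this root is simple.

By \cite[Theorem 2]{BMS}, the log canonical threshold of $\mathfrak a$ is $r$. Hence $\mathfrak a$ has codimension $r$, and $Z$ is a local complete intersection of dimension $n-2r=c$. It is generically reduced, because in a regular local ring of dimension $r$ the only proper ideal with threshold $r$ is the maximal ideal. Being Cohen--Macaulay, $Z$ is reduced. A reduced complete intersection of codimension $r$ has rational singularities exactly when $-r$ is the largest root and is simple \cite[Theorem 4]{BMS}. So $Z$ has rational singularities.

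Adjunction gives $\omega_Z\cong(\omega_{F_1}\otimes\det\mathcal S_1)|_Z$. Along $Z$, the Hessian makes the parts of the conormal bundle of $F_1$ of weight $\ge2$ and of weight $<0$ dual to each other. Hence $\omega_Z\cong\omega_X|_Z\cong\cO_Z$. The last assertion follows from \eqref{normal}.
\end{proof}

\section{A grade restriction rule in cohomological degree}

\subsection{A single cell}
Let $(X,W)$ be any LG B-model, and let $F$ be a component of $X^{\Gm}$ whose attracting cell $i:X^+\hookrightarrow X$ is closed. Let $I$ be the ideal of $X^+$, and let $-v_1,\dots,-v_d$ be the weights of $(I/I^2)|_F$. Set
$$\gamma:=\sum_{l=1}^d(2v_l+1).$$
Let $\ell$ be the line bundle $\det(I/I^2)^{-1}|_F$ with its weight forgotten. Since $i^!=\mathbf Li^*(-)\otimes\det(I/I^2)^{-1}[-d]$, we have
\begin{equation}\label{shriek}
(i^!B)|_F\cong B|_F\otimes\ell\,[-\gamma].
\end{equation}

\begin{lem}\label{cell}
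Let $Y\subset F$ be closed, and let $A,B\in\D(X^+,W)$ satisfy $A|_F\in\D^{\le0}$ and $\R\underline\Gamma_Y(B|_F)\in\D^{\ge m}$. Then $\Hom^j_{\pi^{-1}Y}(A,B)=0$ for $j<m$. If $Y=F$, then restriction gives an isomorphism
$$\Hom^m(A,B)\xrightarrow{\sim}\Hom^m(A|_F,B|_F).$$
\end{lem}

\begin{proof}
Take locally free representatives. Then $\mathcal H:=\pi_*\cHom(A,B)$ is a bounded below complex on $F$, and it is a locally free graded module over $\bigoplus_w\mathcal S_w$. The filtration by the subcomplexes $\mathcal S_{\ge w}\mathcal H$ is finite in each degree. Its graded pieces are
$$\cHom(A|_F,B|_F)\otimes\mathcal S_w[-2w],\qquad w\ge0 .$$
The hypercohomology of the $w$-th piece with supports in $Y$ vanishes in degrees less than $m+2w$. Both assertions follow.
\end{proof}

\begin{lem}\label{vanishing}
Let $Y\subset F$ be closed, and let $A,B\in\D(X,W)$ satisfy $A|_F\in\D^{\le0}$ and $\R\underline\Gamma_Y(B|_F)\in\D^{\ge2-\gamma}$. Then $\Hom^j_{\pi^{-1}Y}(A,B)=0$ for $j\le1$.
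\end{lem}

\begin{proof}
The complex $\R\Hom_{\pi^{-1}Y}(A,B)$ is the colimit over $k$ of the complexes $\R\Hom_{\pi^{-1}Y}(A\otimes\cO_X/I^k,B)$. These are finite extensions of the complexes
$$\R\Hom_{\pi^{-1}Y}(\mathbf Li^*A\otimes I^k/I^{k+1},\,i^!B),\qquad k\geq0,$$
computed on $X^+$. The bundle $(I^k/I^{k+1})|_F$ has non-positive weights. So Lemma \ref{cell} applies with $m=2$, by \eqref{shriek}.
\end{proof}

If $G$ is a coherent sheaf on the scheme $C\cap F$, then $W$ kills $\pi^*G$. We obtain an object
$$\Delta G:=i_*\pi^*G\in\D(X,W).$$

\begin{lem}\label{delta}
The complex $\Delta G|_F$ lies in $\D^{[-\gamma,0]}$, and each of its cohomology sheaves is the tensor product of $G$ with a vector bundle. We have $H^{-\gamma}(\Delta G|_F)\cong G\otimes\ell^{-1}$ and $H^{1-\gamma}(\Delta G|_F)=0$.
\end{lem}

\begin{proof}
Since $X^-$ meets $X^+$ transversally in $F$ and $\pi$ is flat, the derived restriction of $\Delta G$ to $X^-$ is the sheaf $G$. On $X^-$ the potential is zero. Restricting further to $F$, we get the sheaves $G\otimes\bigwedge^j(I/I^2)|_F$, where the part of weight $w$ lies in degree $2w-j$. So the degrees that occur are the numbers $-\sum_{l\in J}(2v_l+1)$ for $J\subset\{1,\dots,d\}$. The assertions follow, since $2v_l+1\ge3$.
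\end{proof}

\begin{prop}\label{window}
For every $A\in\D(X,W)$ there is an object $T\in\D(X,W)$ which is isomorphic to $A$ on $X\setminus X^+$ and satisfies
$$T|_F\in\D^{[2-\gamma,\,0]} .$$
\end{prop}

\begin{proof}
The sheaves $\mathcal Tor_j(I^k,\cO_F)$ have weights at most $-k$. After replacing $A$ by $A\otimes I^k$ with $k\gg0$, we may therefore assume that $A|_F\in\D^{\le0}$.

Suppose that the lowest nonzero cohomology sheaf of $A|_F$ lies in degree $a\le1-\gamma$. Put $G:=H^a(A|_F)\otimes\ell$. The partial derivatives of $W$ kill $G$, so it is a sheaf on $C\cap F$. By \eqref{shriek}, it is the lowest cohomology sheaf of $(i^!A)|_F$, and it lies in degree $a+\gamma$. By Lemma \ref{cell} there is a morphism
$$\psi:\pi^*G[-a-\gamma]\longrightarrow i^!A$$
whose restriction to $F$ is an isomorphism on $H^{a+\gamma}$. Let $\varphi:\Delta G[-a-\gamma]\to A$ be its adjoint.

Since $\psi$ factors through $i^!\varphi$, the map $H^a(\varphi|_F)$ is surjective. By Lemma \ref{delta} its source and target are isomorphic coherent sheaves, so it is an isomorphism. The same lemma shows that the source of $\varphi|_F$ has no cohomology in degree $a+1$, and none above degree $a+\gamma\le1$. Hence
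$${\rm Cone}(\varphi)|_F\in\D^{[a+1,0]} .$$
Replace $A$ by ${\rm Cone}(\varphi)$, which agrees with it outside $X^+$, and repeat. The process stops after finitely many steps.
\end{proof}

\subsection{Extension from the core}
Let $(X,W)$ be compact and Calabi--Yau. Let $\Sigma$ be the singular locus of the core $Z$, and put
$$U:=Z\setminus\Sigma,\qquad E:=C\setminus U .$$
Here $\pi$ and $\Delta$ refer to the cell $X_1^+$, which is closed in $X^{(1)}$. By Theorem \ref{core}, $U$ is open in $C$. Since every point of $\pi^{-1}U$ flows to $U$, we have $C\cap\pi^{-1}U=U$ as schemes.

The next lemma is a form of Kn\"orrer periodicity; compare \cite{Sh}.

\begin{lem}\label{knorrer}
Let $G$ and $G'$ be coherent sheaves on $Z$ that are locally free on $U$. For every open set $V\subset U$, the functor $\Delta$ induces a quasi-isomorphism
$$\R\Hom(G|_V,G'|_V)\xrightarrow{\sim}\R\Hom_V(\Delta G,\Delta G').$$
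\end{lem}

\begin{proof}
The assertion is local on $U$, so we may take $G=G'=\cO_Z$. The subvariety $Y:=\pi^{-1}U$ is smooth of dimension $c+r$, hence of codimension $r$. Near a point of $U$ write $W=\sum_{i=1}^rf_ig_i$, where the $f_i$ are homogeneous equations of $Y$. Resolving $\cO_Y$ by the Koszul factorization, we find that $\cHom(\cO_Y,\cO_Y)$ is the Koszul complex of the $g_i|_Y$. These $r$ functions cut out $C\cap Y=U$, which has codimension $r$ in $Y$. So the cohomology is $\cO_U$, generated by the identity.
\end{proof}

\begin{prop}\label{lift}
Assume that $c\ge2$ and that $\Sigma$ is finite. For each reflexive sheaf $G$ on $Z$ that is locally free on $U$, there is an object $T_G\in\D(X,W)$, isomorphic to $\Delta G$ near $C_1$, such that the following holds. For every invariant open set $V\subset C$ containing $E$, the restriction map
$$\Hom^j_V(T_G,T_{G'})\longrightarrow{\rm Ext}^j(G|_{V\cap U},G'|_{V\cap U})$$
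is bijective for $j\le0$ and injective for $j=1$.
\end{prop}

\begin{proof}
Extend $\Delta G$ from $X^{(1)}$ to $X$. For $i=2,\dots,m$ in turn, apply Proposition \ref{window} to $F_i$ on $X^{(i)}$, and extend the result to $X$. The $i$-th step does not change the object near $C_1\cup\dots\cup C_{i-1}$. We obtain an object $T_G$ with
$$T_G|_{F_i}\in\D^{[2-\gamma_i,0]}\qquad(i\ge2).$$
For $i=1$, Lemma \ref{delta} gives $T_G|_{F_1}\in\D^{\le0}$. It also gives $\R\underline\Gamma_\Sigma(T_G|_{F_1})\in\D^{\ge2-\gamma_1}$, because $G$ has depth at least two at the points of $\Sigma$.

The set $E$ has a filtration by closed subsets whose successive differences are $C_m,\dots,C_2$ and $C\cap\pi^{-1}\Sigma$. Lemma \ref{vanishing} applies to each of them. Hence $\Hom^j_E(T_G,T_{G'})=0$ for $j\le1$. The assertion follows from the long exact sequence of cohomology with supports and Lemma \ref{knorrer}.
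\end{proof}

\section{Main results}

\subsection{The derived factorization category}

\begin{thm}\label{classification}
Let $(X,W)$ be a compact connected Calabi--Yau LG B-model with core $Z$. Suppose that either
\begin{itemize}
\item[(1)] $c\le2$ and $f:S\to Z$ is the minimal resolution, or
\item[(2)] $c=3$ and $f:S\to Z$ is a small projective resolution.
\end{itemize}
Then $\D(X,W)\cong\Db(S)$. In particular, $S$ is connected.
\end{thm}

\begin{proof}
It suffices to construct a fully faithful functor $\Db(S)\to\D(X,W)$. Indeed, its image is admissible because $\Db(S)$ is saturated \cite{BV}. The image is then an orthogonal summand by \eqref{serre}, and it is the whole category by Lemma \ref{indec}.

If $Z$ is smooth, it is open and closed in $C$. Then $C=Z$, and Lemma \ref{knorrer} provides the functor. This covers $c\le1$, since $Z$ is normal. So let $c$ be $2$ or $3$. When $c=2$, the singularities of $Z$ are rational and Gorenstein, hence Du Val. In both cases $\Sigma$ is finite, $f$ is crepant and is an isomorphism over $U$, and the fibres of $f$ have dimension at most one.

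By \cite{VdB}, there is a vector bundle $\mathcal V$ on $S$ such that $\R f_*\cHom(\mathcal V,-)$ is an equivalence from $\Db(S)$ to the bounded derived category of coherent modules over $f_*\mathcal End\,\mathcal V$. Let $\mathcal P$ be the class of vector bundles on $S$ that are, locally over $Z$, summands of sums of copies of $\mathcal V$. They correspond to the locally projective modules. Since $S$ is smooth, every object of $\Db(S)$ is a bounded complex of members of $\mathcal P$.

For $P,P'\in\mathcal P$, the complex
$$\Lambda(P,P'):=\R f_*\cHom(P,P')$$
is a sheaf. Its derived dual is the sheaf $\Lambda(P',P)$, so it is maximal Cohen--Macaulay. Let $T_P$ be the object that Proposition \ref{lift} attaches to the reflexive extension of $P|_U$.

Choose an ample effective Cartier divisor $H\subset Z$ that avoids $\Sigma$. Put
$$Z^\circ:=Z\setminus H,\qquad U^\circ:=U\setminus H,\qquad C^\circ:=C\setminus H,\qquad S^\circ:=f^{-1}Z^\circ .$$
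Since $Z^\circ$ is affine, $\R\Hom(P|_{S^\circ},P'|_{S^\circ})$ is concentrated in degree zero, where it equals $\Hom(P|_{U^\circ},P'|_{U^\circ})$.

\smallskip
\emph{Claim. The same is true of $\R\Hom_{C^\circ}(T_P,T_{P'})$.}
\smallskip

Write $B^j:=\Hom^j_{C^\circ}(T_P,T_{P'})$. Proposition \ref{lift} gives the claim in degrees $j\le0$. It also embeds $B^1$ in
$$H^1(U^\circ,\Lambda(P,P'))=H^2_\Sigma(\Lambda(P,P')),$$
which is zero if $c=3$. It remains to show that $B^j=0$ for $j\ge c-1$.

Let $T_k:=T_{P'(kf^*H)}$ for $k\geq0$. By Proposition \ref{lift}, the natural inclusions lift to maps $T_k\to T_{k+1}$, and these are isomorphisms over $C^\circ$. By Lemma \ref{knorrer}, the colimit of the complexes $\R\Hom_H(T_P,T_k)$ is zero. Therefore $B^j=\varinjlim_k\Hom^j(T_P,T_k)$. Put $\Lambda:=\Lambda(P',P)$. Since $c-j\le1$, Serre duality \eqref{serre} and Proposition \ref{lift} give
$$(B^j)^\vee\cong\varprojlim_k\Hom^{c-j}(T_k,T_P)\ \hookrightarrow\ \varprojlim_kH^{c-j}(U,\Lambda(-kH)).$$
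For $k\gg0$, the groups $H^0(Z,\Lambda(-kH))$ and $H^1(Z,\Lambda(-kH))$ vanish. Hence $H^0(U,\Lambda(-kH))=0$, and
$$H^1(U,\Lambda(-kH))=\ker\bigl(H^2_\Sigma(\Lambda)\to H^2(Z,\Lambda(-kH))\bigr).$$
If $c=3$, this kernel is zero. If $c=2$, duality on $Z$ shows that an element of all these kernels pairs to zero with every section of $\Lambda^\vee\otimes\omega_Z$ over $Z^\circ$. Such sections are dense in the completion along $\Sigma$, so the element is zero by local duality. This proves the Claim.

\smallskip
For $V\subset C$ open, let $\mathcal T_V$ be the dg category with objects $\mathcal P$ and morphism complexes $\R\Hom_V(T_P,T_{P'})$. For $V\subset S$ open, define $\mathcal P_V$ in the same way, using $\R\Hom(P|_V,P'|_V)$. By Mayer--Vietoris we have homotopy fibre products
$$\mathcal T_C\simeq\mathcal T_U\times_{\mathcal T_{U^\circ}}\mathcal T_{C^\circ},\qquad
\mathcal P_S\simeq\mathcal P_U\times_{\mathcal P_{U^\circ}}\mathcal P_{S^\circ}.$$
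Lemma \ref{knorrer} identifies $\mathcal P_U\to\mathcal P_{U^\circ}$ with $\mathcal T_U\to\mathcal T_{U^\circ}$. By the Claim, each of the two remaining functors is equivalent to the canonical functor $\tau_{\le0}\mathcal P_{U^\circ}\to\mathcal P_{U^\circ}$. Hence $\mathcal P_S\simeq\mathcal T_C$. Passing to pretriangulated hulls gives the required fully faithful functor.
\end{proof}

\subsection{The class of the volume form}

\begin{dfn}[\cite{Hi}]
Two LG B-models are \textbf{K-equivalent} if there are equivariant proper birational morphisms
$$X_1\xleftarrow{\ p\ }Y\xrightarrow{\ q\ }X_2$$
from a smooth variety $Y$ such that $p^*W_1=q^*W_2$ and $p^*\omega_{X_1}\cong q^*\omega_{X_2}$.
\end{dfn}

Let two compact Calabi--Yau models be K-equivalent. Since $q_*\omega_Y=\omega_{X_2}$, we have $p^*\Omega_1=q^*(g\Omega_2)$ for a regular function $g$. By symmetry $g$ is a unit, so we may assume that
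$$p^*\Omega_1=q^*\Omega_2 .$$
In particular the central charges agree, and $K:=K_{Y/X_1}=K_{Y/X_2}$ as divisors. After further equivariant blow-ups, $Y$ is quasi-projective and $K$ has simple normal crossing support. Consider the functors
$$\Phi:=\R q_*\mathbf Lp^*:\D(X_1,W_1)\to\D(X_2,W_2),\qquad
\Psi:=\R p_*(\mathbf Lq^*(-)\otimes\cO_Y(K)).$$
By Grothendieck duality, $\Psi$ is right adjoint to $\Phi$.

We use the Hochschild--Kostant--Rosenberg theorem for factorizations. For an LG B-model it gives an isomorphism, compatible with inverse images,
\begin{equation}\label{hkr}
\HH_{-j}(\D(X,W))\cong\bH^j\bigl(X,(\Omega_X^\bullet,dW\wedge)\bigr),
\end{equation}
where a $k$-form of weight $w$ has degree $2w-k$. See \cite{Se2} for the affine case, \cite{LP,Ef} for the global case, and \cite{HLP} for the passage between graded and two-periodic categories.

For a compact Calabi--Yau model, $\Omega$ is a cocycle of degree $-c$. Its class $[\Omega]\in\HH_c(\D(X,W))$ is nonzero, since its image in $\omega_X/(dW\wedge\Omega_X^{n-1})=\omega_X|_C$ is nonzero.

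Let $S$ be a connected smooth projective variety of dimension $c$ with trivial canonical bundle. The Mukai vector identifies $K^c_{\rm top}(S)/{\rm torsion}$ with a lattice in the cohomology of parity $c$. Let $T(S)$ be the smallest primitive sublattice whose complexification contains $H^{c,0}(S)$, equipped with the Euler pairing. For a surface this is the usual transcendental lattice, up to the sign of the form. For an elliptic curve it is $H^1(S,\mathbb Z)$.

\begin{prop}\label{periods}
Let $(X_1,W_1)$ and $(X_2,W_2)$ be K-equivalent compact Calabi--Yau LG B-models of central charge $c$. Suppose that $\D(X_i,W_i)\cong\Db(S_i)$ for connected smooth projective varieties $S_i$. Then there is a Hodge isometry $T(S_1)\cong T(S_2)$.
\end{prop}

\begin{proof}
By \eqref{serre}, each $S_i$ has dimension $c$ and trivial canonical bundle. Since $\R q_*\cO_Y=\cO_{X_2}$ and $\R p_*\cO_Y(K)=\cO_{X_1}$, the projection formula gives
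$$\R q_*\mathbf Lq^*\cong{\rm id},\qquad \R p_*(\mathbf Lp^*(-)\otimes\cO_Y(K))\cong{\rm id}.$$
By \eqref{hkr}, the classes $[\Omega_1]$ and $[\Omega_2]$ have the same inverse image in the Hochschild homology of $\D(Y,p^*W_1)$. It follows that
$$\Phi[\Omega_1]=[\Omega_2],\qquad\Psi[\Omega_2]=[\Omega_1].$$

As dg functors between $\Db(S_1)$ and $\Db(S_2)$, both $\Phi$ and $\Psi$ are integral functors \cite{To}. They induce maps $\phi$ and $\psi$ on topological K-theory, which are adjoint for the Euler pairing. The induced maps on complex cohomology agree with those on Hochschild homology \cite[Theorem 1.2]{MS}, and $[\Omega_i]$ spans $\HH_c(S_i)=H^{c,0}(S_i)$.

The kernel of $\psi\phi-1$ is thus a primitive sublattice whose complexification contains $H^{c,0}(S_1)$. So it contains $T(S_1)$. For the same reason $\phi^{-1}(T(S_2))$ contains $T(S_1)$. The corresponding statements hold with the two sides exchanged. Hence $\phi$ and $\psi$ are mutually inverse on the transcendental lattices. Finally, for $a,b\in T(S_1)$ we have $\chi(\phi a,\phi b)=\chi(a,\psi\phi b)=\chi(a,b)$.
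\end{proof}

A K3 surface and an abelian surface can have isometric transcendental lattices. The next lemma excludes such a pair.

\begin{lem}\label{euler}
In the situation of Proposition \ref{periods}, the topological Euler characteristics of $S_1$ and $S_2$ are equal.
\end{lem}

\begin{proof}
The number $\chi_{\rm top}(S_i)$ is the Euler characteristic of the periodic cyclic homology of $\D(X_i,W_i)$. By \cite{Ef}, this homology is the vanishing cohomology of $W_i$. So $\chi_{\rm top}(S_i)$ is the Euler integral of the vanishing cycles of the constructible function $1_{X_i}$, up to a sign that is the same for both models.

Write $K=\sum a_jE_j$, and consider the constructible function
$$\kappa(y):=\prod_{j\,:\,y\in E_j}\frac1{a_j+1}$$
on $Y$. The change of variables formula gives $p_*\kappa=1_{X_1}$ and $q_*\kappa=1_{X_2}$ \cite{Al}. Vanishing cycles of constructible functions commute with proper direct images \cite{Ve}. So both integrals equal the Euler integral of the vanishing cycles of $\kappa$ along $p^*W_1=q^*W_2$.
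\end{proof}

\subsection{Main Theorem}

\begin{thm}\label{main}
Let $(X_1,W_1)$ and $(X_2,W_2)$ be K-equivalent compact connected Calabi--Yau LG B-models of central charge $c\le2$. Then there is an equivalence of dg categories
$${\rm Dcoh}_{\Gm}(X_1,W_1)\cong{\rm Dcoh}_{\Gm}(X_2,W_2).$$
\end{thm}

\begin{proof}
By Theorems \ref{core} and \ref{classification}, we have $c\geq0$ and $\D(X_i,W_i)\cong\Db(S_i)$, where $S_i$ is a connected smooth projective variety of dimension $c$ with trivial canonical bundle. If $c=0$, both are points. If $c=1$, they are elliptic curves, and they are isomorphic by Proposition \ref{periods}.

If $c=2$, Lemma \ref{euler} shows that they are both K3 surfaces or both abelian surfaces. Their transcendental lattices are Hodge isometric by Proposition \ref{periods}. By the derived Torelli theorem (\cite{Or}, \cite[Theorem 5.1]{BM}), they are Fourier--Mukai partners.
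\end{proof}

\subsection{Applications}

\subsubsection{Fourfolds}
Theorem \ref{exponent} gives $c\le n-2$. So we obtain the following.

\begin{cor}
Conjecture \ref{conj} holds for compact connected models of dimension at most four with nonzero potential.
\end{cor}

\subsubsection{Calabi--Yau pairs}
Let $\mathcal E$ be a vector bundle on a smooth projective variety $B$, with $\det\mathcal E\cong\omega_B^{-1}$. A section of $\mathcal E$ is a function of weight one on the total space of $\mathcal E^\vee$, and this is a Calabi--Yau LG B-model. If the section is transverse to the zero section and its zero locus is nonempty, then the model is compact and that locus is its core.

\begin{cor}
Let two such models be related by an equivariant proper birational map that preserves the potentials. If the zero loci are connected surfaces, then they are Fourier--Mukai partners.
\end{cor}

When the map is resolved by blowing up the two zero sections, this recovers the derived equivalence of the K3 pairs in \cite{KR}.

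\subsubsection{Noncommutative K3 surfaces}
The Kuznetsov component of a cubic fourfold is the category of B-branes of an LG model on the orbifold $[\mathbb A^6/\mu_3]$. It is indecomposable and has Serre functor $[2]$. For a very general cubic it is not the derived category of a surface \cite{Ku}. Theorem \ref{classification} therefore gives the following.

\begin{cor}
The Kuznetsov component of a very general cubic fourfold is not the derived factorization category of any compact Calabi--Yau LG B-model on a variety.
\end{cor}

\subsubsection{Two examples}

\begin{exa}\label{exo}
Let $Q\subset\mathbb P^3$ be a quartic surface containing a line $l$, whose only singularity is a node on $l$. Let $B$ be the blow-up of $\mathbb P^3$ along $l$. The strict transform of $Q$ is a smooth anticanonical K3 surface, so it is the critical locus of a model on the total space of $\omega_B$. Flop the fibres of the exceptional divisor of $B$. The new fourfold contains the total space of $\omega_{\mathbb P^3}$ as an open subset. Its critical locus is $Q$ together with a rational curve attached at the node, on which $\Gm$ acts nontrivially. Thus a K-equivalence need not preserve smoothness of the critical locus or of the core.
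\end{exa}

\begin{exa}\label{nonproper}
Let $X$ be the total space of $\cO(-2)\oplus\cO(-3)$ on $\mathbb P^4$, with fibre coordinates $p_1,p_2$. Let $W=p_1f+p_2g$ and $W'=p_1f'+p_2g'$, where $(f,g)$ and $(f',g')$ define smooth complete intersections of type $(2,3)$. The equivariant birational map
$$(p_1,p_2)\longmapsto(p_1f/f',\ p_2g/g')$$
pulls $W'$ back to $W$. For general choices the two K3 surfaces are not derived equivalent. So properness of the birational map cannot be dropped from Theorem \ref{main}.
\end{exa}

\end{document}
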